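\documentclass[11pt,oneside]{amsbook}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[chapter]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Reg}{Reg}
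\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE Trivializing matrix algebras of large degree}
\vskip1cm
{\bf Abstract}
\end{center}

We give a classical algorithm which, using an oracle for factoring integers,
finds an isomorphism between a given algebra over a number field and a full
matrix algebra. Its running time is subexponential in the dimension of the
algebra over the field and in the length of the discriminant of the field.

The cost is governed by the largest prime power $q$ dividing the degree $n$.
Over the rationals it is $\exp(O(q^{4/3}\log q+q\log n))$ times a polynomial
in the size of the input. For infinitely many $n$ this is quasi-polynomial.

As an application, anticanonically embedded Severi--Brauer varieties over
the rationals are parametrized in polynomial time in a set of dimensions of
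density $1-\log(4/3)>0.71$.

\chapter{Introduction}

An algebra given by its multiplication table may be a full matrix algebra in
disguise. To \emph{trivialize} it is to write down the matrices. Consider for
instance the algebra over $\Q$ generated by $i$ and $j$ with $i^2=-1$, $j^2=2$
and $ij=-ji$. The point $(1:1:1)$ on the conic $x_0^2+x_1^2=2x_2^2$ provides
the zero divisor $1+i+j$. The algebra acts on the left ideal which this element
generates, and in a suitable basis
\[
 i\mapsto\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
 j\mapsto\begin{pmatrix}1&1\\1&-1\end{pmatrix}.
\]
In higher dimensions one argues in the opposite direction. The Lie algebra
method of de Graaf, Harrison, P\'\i lnikov\'a and Schicho~\cite{GHPS,Pil}
parametrizes a Severi--Brauer variety of dimension $n-1$ as soon as an algebra
of degree $n$ has been trivialized. The same task arises in descent on elliptic
curves~\cite{CFOSS}, and it includes solving norm equations in cyclic extensions.

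P\'\i lnikov\'a~\cite{Pil} singled out this step as the hard one and gave
algorithms for $n\le4$. Ivanyos, R\'onyai and Schicho~\cite{IRS} treated every
degree and every number field $k$; see also~\cite{CFOSS,ILR}. Given factoring
oracles, their algorithm is polynomial when $n$ and $k$ are fixed. However, it
searches through the short vectors of a lattice of rank $n^2[k:\Q]$, and the
resulting bounds are at least exponential in this rank and in the length of the
discriminant of $k$. Kutas and Montessinos~\cite{KM} obtained a polynomial
\emph{quantum} algorithm under the generalized Riemann hypothesis. They need
$S$-units in the tensor square of a maximal subfield, which again has dimension
$n^2$ over $k$.

Here we get below the exponent $n^2$ on a classical computer.

\begin{thm}\label{thm:main}
Let $k$ be a number field of degree $d$ and absolute discriminant $D$. Let
$A\cong M_n(k)$, $n\ge2$, be given by structure constants, and let $\sigma$ be
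the size of the input. Let $q$ be the largest prime power dividing $n$.
\begin{enumerate}
\item[(i)] A Las Vegas algorithm with an oracle for factoring integers
trivializes $A$ in expected time
\[
 \exp\Bigl(O\bigl(\kappa\,(q^{4/3}d^{2/3}+qd+q\sqrt{\log D})+q\log n\bigr)\Bigr)
 \,\sigma^{O(1)},
\]
where $\kappa=\log(q^2d+\log D)$. For $k=\Q$ this is
$\exp(O(q^{4/3}\log q+q\log n))\,\sigma^{O(1)}$.
\item[(ii)] For $k=\Q$, a deterministic algorithm with oracles for factoring
integers and polynomials over finite fields trivializes $A$ in time
$\exp(O(q^{3/2}\sqrt{\log q}+q\log n))\,\sigma^{O(1)}$.
\end{enumerate}
\end{thm}

Thus over $\Q$ the exponent is $O(n^{4/3}\log n)$ for every $n$, and it is
$o(n)$ for a majority of $n$. If $n$ is the least common multiple of
$1,\dots,q$, then $q=O(\log n)$ and both algorithms take time
$n^{O(\log n)}\sigma^{O(1)}$. In Chapter~\ref{ch:SB} we deduce that the Lie
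algebra method runs in polynomial time in a majority of all dimensions.

We do not obtain a polynomial algorithm for all $n$, and that question remains
open. The analysis in (i) uses the zero-free half-plane for Dedekind zeta
functions proved in the recent preprints~\cite{CT,Liu}, which build
on~\cite{OAI}. Part (ii) does not depend on them.

Let us outline the method. We replace the algebra by a Brauer factor set, as
in~\cite{KM}. Exterior powers allow us to separate its primary parts by linear
algebra, which leaves algebras of prime power degree (Chapter~\ref{ch:factor}).
In such an algebra we apply block reduction to a maximal order, with a block
size far too small to reveal a zero divisor. It does reveal a maximal \'etale
subalgebra $F$ of moderate discriminant. We then show that the $S$-units of $F$
itself suffice to trivialize the factor set, and we find them by index calculus
(Chapter~\ref{ch:triv}). The exponent $4/3$ balances the cost of these two steps.

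\vskip0.6cm
\begin{center}{\bf Notation and terminology}\end{center}

The letters $k,d,D,A,n,\sigma$ keep the above meaning, and $N=n^2d$ is the
dimension of $A$ over $\Q$. All implied constants are absolute. The reduced
trace of $A$ is denoted by $\tr$. For a number field $F$ we write $\OO_F$ for
its ring of integers and $D_F$ for the absolute value of its discriminant.
The number of its prime ideals of norm at most $y$ is $\pi_F(y)$. Ideals,
units and class groups of an \'etale algebra are taken factor by factor. The
successive minima of a Euclidean lattice are $\lambda_1\le\lambda_2\le\dots$,
and its dual is marked by ${}^\vee$.

\chapter{Preliminaries}

We gather the known results on which the algorithms rest, in the form in which
they will be used.

\section{Orders and archimedean splittings}

We freely use linear algebra and the factorization of polynomials over number
fields, both of which take deterministic polynomial time. An element $y\in A$
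of rank one generates a left ideal of dimension $n$, and the action of $A$ on
this ideal is a trivialization~\cite[\S6.1]{Pil}. So our aim will always be an
element of rank one.

\begin{thm}\label{thm:known}
The following can be computed in deterministic polynomial time:
\begin{enumerate}
\item[(i)] an element of $A$ with $n$ distinct eigenvalues;
\item[(ii)] for each archimedean place $v$ of $k$, an isomorphism
$A\otimes k_v\to M_n(k_v)$ with algebraic entries;
\item[(iii)] with oracles for factoring integers and polynomials over finite
fields, a maximal order in a given semisimple algebra over $\Q$.
\end{enumerate}
\end{thm}

\begin{proof}
See \cite{dGI} for (i), \cite{Eb,dGI,IRS} for (ii), and \cite{IR} for (iii).
\end{proof}

A Las Vegas algorithm does not need the second oracle. The isomorphisms in (ii)
give a matrix $y^\tau$ for every $y\in A$ and every embedding
$\tau\colon k\to\CC$, with conjugate matrices for conjugate embeddings. We
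equip $A\otimes_\Q\R$ with the \emph{Frobenius norm}
\[
 \|y\|^2=\sum_\tau\sum_{i,j}|y^\tau_{ij}|^2 .
\]
The form $\Tr_{k|\Q}\tr(yy')$ differs from the corresponding scalar product by
the conjugate transposition of $y'$, which is an isometry. Hence we may take
dual lattices with respect to this form. A maximal order $\Lambda\subset A$ is
the endomorphism ring of an $\OO_k$-lattice $\LL$ in the simple $A$-module, and
$\Lambda^\vee=\mf d^{-1}\Lambda$, where $\mf d$ is the different of $k$.

\section{Lattices}

For a lattice $\Lambda$ of rank $r$ we have Banaszczyk's inequality~\cite{Ban}
\begin{equation}\label{eq:transfer}
 \lambda_1(\Lambda^\vee)\,\lambda_r(\Lambda)\le r .
\end{equation}

\begin{lem}\label{le:block}
Let $\Lambda$ be a lattice of rank $N$ and let $3\le\beta\le N$. There is
$\gamma$ with $\log\gamma=O((N/\beta)\log\beta)$ such that the following can be
found deterministically in $2^{O(\beta)}$ times polynomial time:
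\begin{enumerate}
\item[(i)] a nonzero vector of length at most $\gamma\lambda_1(\Lambda)$;
\item[(ii)] for a given $s>0$, independent vectors of length at most
$\gamma s\sqrt N$ whose span contains all vectors of $\Lambda$ of length at
most $s$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is slide reduction~\cite{GN} combined with the shortest vector
algorithm of~\cite{MV}. The rank can be made divisible by $\beta$ by adjoining
long orthogonal vectors.

For (ii), apply (i) to the projection of $\Lambda$ orthogonal to the vectors
found so far. If the result is longer than $\gamma s$, then all vectors of length
at most $s$ project to zero, and we stop. Otherwise we lift the result to
$\Lambda$, size-reduce it against the previous vectors and continue.
\end{proof}

When the Gram matrix is not rational, we first approximate the norm within a
factor of $2$. This changes $\gamma$ only by a constant factor.

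\section{Prime ideals}

\begin{thm}\label{thm:pnt}
There are absolute constants $\eta,C>0$ such that
\[
 |\pi_F(y)-\Li(y)|\le C\,y^{1-\eta}\log(3D_F)
\]
for every number field $F$ and every $y\ge2$.
\end{thm}

\begin{proof}
No Dedekind zeta function has a zero with real part greater than
$31/32$~\cite{CT,Liu}. The estimate is the prime ideal theorem corresponding to
this half-plane, see~\cite{FSW}. We have decreased $\eta$ to absorb powers of
$\log y$, and used $[F:\Q]=O(\log(3D_F))$.
\end{proof}

\begin{cor}\label{cor:primes}
There is an absolute constant $C_1$ with the following properties. Let
$y\ge C_1(\log 3D_F)^{C_1}$.
\begin{enumerate}
\item[(i)] We have $\pi_F(y)\ge y/(2\log y)$.
\item[(ii)] Let $H|F$ be cyclic of degree $\ell\ge2$, and suppose also that
$y\ge C_1(\ell^{-1}\log 3D_H)^{C_1}$. Then at least $y/(4\log y)$ primes of $F$
of norm at most $y$ do not split completely in $H$.
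\item[(iii)] The primes of norm at most $y$ generate the class group of $F$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (i) is immediate. For (ii), the number of completely split primes is at
most $\pi_H(y)/\ell$, and we apply the theorem to both fields. If (iii) failed,
all these primes would split in some nontrivial unramified cyclic extension $H$.
Then $D_H=D_F^\ell$, and (ii) gives a contradiction.
\end{proof}

\chapter{Factor sets}\label{ch:factor}

In this chapter the problem is turned into a multiplicative equation and then
reduced to prime power degrees. No oracle and no randomness are needed.

\section{The factor set of an algebra}

We recall Brauer's construction; compare~\cite[Chapter~2]{Jac} and~\cite{KM}.
Let $x\in A$ have $n$ distinct eigenvalues, so that $F=k[x]$ is \'etale of
degree $n$. Let $I$ be the set of $k$-homomorphisms $F\to\overline k$. We regard
the elements of $F_r=F^{\otimes r}$ as Galois equivariant functions
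$I^r\to\overline k$, and write their arguments as indices. Define homomorphisms
$\partial\colon F^*\to F_2^*$ and $\delta\colon F_2^*\to F_3^*$ by
\[
 (\partial z)_{ij}=z_i/z_j,\qquad (\delta b)_{ijl}=b_{ij}b_{jl}/b_{il}.
\]
Then $\delta\partial z=1$.

The simple $A$-module $V$ is free of rank one over $F$. A choice of generator
identifies $V$ with $F$ and $V\otimes\overline k$ with $\overline k{}^I$. Every
$y\in A$ then has a matrix $[y]\in F_2$, and $y\mapsto[y]$ is a linear
bijection. The algorithm does not know this bijection. It does know the action
$(a\otimes a')*y=aya'$ of $F_2$ on $A$, and $[b*y]$ is the entrywise product
$b\,[y]$.

Choose $u\in A$ with $FuF=A$, that is, with $[u]\in F_2^*$. If
$a_0,\dots,a_{n^2-1}$ is a basis of $A$, then $u=\sum_s t^sa_s$ will do for some
integer $0\le t\le n^4$. Indeed, each of the $n^2$ entries of $[u]$ is a nonzero
polynomial in $t$ of degree less than $n^2$.

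\begin{df}
The \emph{factor set} of $(A,x,u)$ is $c=\delta[u]\in F_3^*$.
\end{df}

\begin{lem}\label{le:factor}
The factor set does not depend on the generator of $V$, and it can be computed
in polynomial time. If $b\in F_2^*$ satisfies $\delta b=c$, then $b^{-1}*u$ has
rank one.
\end{lem}

\begin{proof}
Let $e_i$, $i\in I$, be the primitive idempotents of $F\otimes\overline k$. Then
$c$ is characterized by
\[
 e_i\,u\,e_j\,u\,e_l=c_{ijl}\;e_i\,u\,e_l .
\]
The function $i\mapsto e_i$ is the diagonal idempotent of
$F\otimes F\subset A\otimes F$. So these equations form a single identity in
$A\otimes F_3$, which is a linear system over $k$ for $c$.

The matrix $y=[u]/b$ has nonzero entries and satisfies $y_{il}=y_{ij}y_{jl}$.
Fixing $j$, we see that it has rank one.
\end{proof}

\section{Twisted spaces}

\begin{df}
Let $c'\in\delta(F_2^*)$. A \emph{$c'$-twisted space} of rank $r$ is a matrix
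$\Theta\in\GL_r(F_2)$ with $\Theta_{ij}\Theta_{jl}=c'_{ijl}\Theta_{il}$.
A \emph{morphism} $\Theta\to\Theta'$ is a matrix $P$ over $F$ with
$P_i\Theta_{ij}=\Theta'_{ij}P_j$.
\end{df}

A twisted space of rank one is the same as a solution of $\delta b=c'$.
Morphisms are found by solving a linear system over $k$.

\begin{lem}\label{le:descent}
The $c'$-twisted spaces form a category equivalent to that of finite-dimensional
$k$-vector spaces, with rank corresponding to dimension. Kernels and images can
be computed in polynomial time. So can a surjection $\Theta\to\Theta'$, if
$\rk\Theta\ge\rk\Theta'$.
\end{lem}

\begin{proof}
Let $c'=\delta b$. Then $\Theta/b$ is a descent datum for the faithfully flat
extension $F$ of $k$. Hence $\Theta_{ij}=b_{ij}\,g_ig_j^{-1}$ with
$g\in\GL_r(F)$. If $g'$ belongs in the same way to $\Theta'$, the morphisms are
the matrices $g'P_0g^{-1}$ with $P_0$ defined over $k$. This gives the
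equivalence.

In particular the kernel of a morphism is a free $F$-module. If the columns of
$Q$ are a basis of it, its twisted structure $\Theta''$ is determined by
$\Theta_{ij}Q_j=Q_i\Theta''_{ij}$. Images are treated likewise. Neither $b$ nor
$g$ is needed for this computation.

To find a surjection, fix a basis of the space of morphisms and start with
$P=0$. If $P$ has rank $\rho<\rk\Theta'$, some basis element $P'$ maps a vector
in the kernel of $P$ out of the image of $P$. Then some minor of $P+tP'$ of size
$\rho+1$ is a nonzero polynomial in $t$. So one of $t=1,\dots,\rho+2$ increases
the rank, and we repeat.
\end{proof}

There are two ways to obtain twisted spaces without knowing $b$. First, view
$F_3$ as a free $F_2$-module, using a $k$-basis of the third factor, and let
$\Theta(c')$ be the matrix of multiplication by $c'$. The identity
$c'_{ijh}c'_{jlh}=c'_{ijl}c'_{ilh}$ shows that $\Theta(c')$ is a $c'$-twisted
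space of rank $n$. Secondly, the exterior power $\bigwedge^s\Theta$ of a
$c'$-twisted space is $(c')^s$-twisted.

\section{Reduction to prime power degree}

It is classical that exterior powers bound the index of a power of a Brauer
class. We use them to make Brauer's primary decomposition effective. The high
powers are taken in the factor set, where they are cheap, so that only small
exterior powers are ever formed.

\begin{thm}\label{thm:primary}
Let $n=q_1\cdots q_h$, where the $q_s$ are powers of distinct primes $p_s$, and
let $q=\max q_s$. In time $(n^q\sigma)^{O(1)}$ one can compute algebras
$A_s\cong M_{q_s}(k)$ such that trivializations of all $A_s$ yield a
trivialization of $A$ in time polynomial in their size and in $n^q\sigma$.
\end{thm}

\begin{proof}
We may assume $h\ge2$. Compute a factor set $c$ of $A$. Fix $s$ and put
$m_s=n/q_s$. For $t\ne s$ consider
\[
 \Theta_t={\textstyle\bigwedge^{q_t}}\,\Theta(c^{m_s/q_t}).
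\]
This is a $c^{m_s}$-twisted space of rank $r_t=\binom n{q_t}\le n^q$. By Lucas'
theorem $p_t$ does not divide $r_t$. On the other hand $q_s$ divides
$r_t=\frac n{q_t}\binom{n-1}{q_t-1}$. So the greatest common divisor of $n$ and
all these $r_t$ is $q_s$, and we can find integers $1\le a_t\le n$ and $a\ge0$
with
\[
 \sum_{t\ne s}a_tr_t=q_s+an .
\]
By Lemma~\ref{le:descent} we compute a surjection
\[
 \bigoplus_{t\ne s}\Theta_t^{\oplus a_t}\longrightarrow\Theta(c^{m_s})^{\oplus a}
\]
and its kernel, which has rank $q_s$. Let $A_s$ be the endomorphism algebra of
the kernel. By the same lemma $A_s\cong M_{q_s}(k)$. All matrices involved have
size $(n^q\sigma)^{O(1)}$.

A trivialization of $A_s$ gives an endomorphism of rank one. Its image is an
element $b_s\in F_2^*$ with $\delta b_s=c^{m_s}$. Choose integers $|v_s|\le n^2$
with $\sum v_sm_s=1$. Then $b=\prod b_s^{v_s}$ satisfies $\delta b=c$, and we
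apply Lemma~\ref{le:factor}.
\end{proof}

\section{Illustrating example: degree 6}

For $n=6$ the space $\bigwedge^3\Theta(c)$ has rank $20$ and maps onto three
copies of $\Theta(c^3)$, with a kernel of rank $2$. The space
$\bigwedge^2\Theta(c)$ has rank $15$ and maps onto two copies of $\Theta(c^2)$,
with a kernel of rank $3$. Trivializing one algebra of degree $2$ and one of
degree $3$ thus solves $\delta b_1=c^3$ and $\delta b_2=c^2$. The element
$(b_2/b_1)*u$ of $A$ has rank one.

\chapter{Trivializing algebras}\label{ch:triv}

We now give the algorithms to be applied to the algebras $A_s$. They work in any
degree, so we continue to write $A$ and $n$.

\section{A subalgebra of small discriminant}

As in~\cite{CFOSS,IRS}, we view a maximal order $\Lambda$ as a lattice for the
Frobenius norm. This lattice need not have a short basis. We show that its short
vectors nevertheless span an element with distinct eigenvalues.

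\begin{lem}\label{le:span}
The $\Q$-span of the vectors of $\Lambda$ of length at most $nN^2D^{1/d}$
contains an element with $n$ distinct eigenvalues.
\end{lem}

\begin{proof}
Put $t=D^{-1/d}/(nN)$. Among all sublattices $W\subseteq\Lambda^\vee$, including
zero, choose one that minimizes $\covol(W)/t^{\rk W}$. (It is a step of the
Stuhler--Grayson type of filtration by slopes.) Such a $W$ is primitive.
Comparing it with the sublattices of rank one greater that contain it gives
$\lambda_1(\Lambda^\vee/W)\ge t$. Comparing it with its sublattices of corank one
gives $\lambda_1(W^\vee)\ge1/t$. The dual of $\Lambda^\vee/W$ is
$\Lambda\cap W^\perp$. So by~\eqref{eq:transfer}, $W$ is spanned over $\Q$ by
vectors of length at most $Nt$, and $\Lambda\cap W^\perp$ by vectors of length at
most $N/t=nN^2D^{1/d}$.

Let $y_1,\dots,y_r\in W$ have length at most $Nt$, where $r\ge1$. The number
$\xi=\tr(y_1\cdots y_r)$ lies in $\mf d^{-r}$, and all its conjugates are bounded
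by $\sqrt n\,(Nt)^r<D^{-r/d}$. A nonzero element of $\mf d^{-r}$ has norm at least
$D^{-r}$ in absolute value, so $\xi=0$.

Therefore the trace vanishes on the $k$-algebra without unit generated by $W$,
and all elements of this algebra are nilpotent. By Engel's theorem they are
strictly upper triangular in some basis of $V$. The matrices which are diagonal
in this basis lie in $W^\perp$, and the lemma follows.
\end{proof}

\begin{prop}\label{prop:small}
Given $\Lambda$, one can find in expected time $2^{O(N^{2/3})}\sigma^{O(1)}$ an
element $x\in\Lambda$ with $n$ distinct eigenvalues such that each field factor
$F'$ of $k[x]$ satisfies
\[
 \log D_{F'}=O(N^{4/3}\log N+n^2\log D).
\]
\end{prop}

\begin{proof}
Apply Lemma~\ref{le:block}(ii) with $\beta=\lceil N^{2/3}\rceil$ and
$s=nN^2D^{1/d}$. Let $x$ be a combination of the resulting vectors with random
coefficients in $\{1,\dots,2n^2\}$, and let $f$ be its characteristic polynomial.
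Then $\disc f$ is a polynomial of degree $n(n-1)$ in the coefficients, and it is
not identically zero by Lemma~\ref{le:span}. Hence $\disc f\ne0$ with
probability at least $1/2$.

Under every embedding of $k$ the roots of $f$ are bounded by $\|x\|$, and
\[
 \log\|x\|=O(N^{1/3}\log N)+d^{-1}\log D .
\]
The discriminant of the order $\OO_k[x]$ has absolute value
$D^n|\Nm_{k|\Q}\disc f|\le D^n(2\|x\|)^{n(n-1)d}$, and $D_{F'}$ divides it.
\end{proof}

\section{Finding $S$-units}

In this section $F$ is a number field of degree $m$. We use index calculus in the
manner of Hafner--McCurley and Buchmann. A general rigorous version under the
extended Riemann hypothesis is due to de Boer, Pellet-Mary and
Wesolowski~\cite{BPW}. Since we can afford a loss exponential in $m$, a counting
argument will replace their equidistribution theorem.

Let $L\ge\log D_F+m^2$ be larger than a suitable absolute constant, and put
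$y=\exp\sqrt{L\log L}$. Then $y$ satisfies the hypothesis of
Corollary~\ref{cor:primes}. Let $\Sigma$ be a finite set of rational primes
containing all primes up to $y$. Let $S$ be the set of primes of $F$ above
$\Sigma$, and $U_S$ the group of $S$-units.

\begin{prop}\label{prop:units}
Given $\OO_F$, $S$ and $n$, one can compute elements of $F^*$ which, with
probability at least $1-1/(2n)$, generate the image of $U_S$ in $F^*/F^{*n}$.
The running time is $\exp(O(\sqrt{L\log L}+m\log L))$ times a polynomial in $n$
and in the size of the input.
\end{prop}

\begin{proof}
For an archimedean place $v$, let $|\cdot|_v$ be the ordinary absolute value and
$d_v\in\{1,2\}$ the local degree. Fix one such place $v_0$ and put
\[
 \Log\alpha=\bigl((\mathrm{ord}_{\mf p}\alpha)_{\mf p\in S},\,
 (\log|\alpha|_v)_{v\ne v_0}\bigr)\in\R^\nu,
\]
where $\nu$ is the rank of $U_S$. The lattice $\Gamma=\Log U_S$ has covolume at
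most $h_F\Reg_F\le L^{O(m)}\sqrt{D_F}$, see~\cite[Theorem~6.5]{Len}.
Kronecker's argument for roots of unity gives
$\lambda_1(\Gamma)\ge2^{-O(m^2)}$. By Minkowski's second theorem, $\Gamma$ has a
basis of vectors of length at most $R_0$, where $\log R_0=(\nu L)^{O(1)}$. Put
$Z=e^{C_2L}$ with a large absolute constant $C_2$, and choose an integer
$R\ge100\nu^2(R_0+\log Z)$ with $\log R=(\nu L)^{O(1)}$.

\emph{One trial.} Choose integers $e_{\mf p}$ for $\mf p\in S$ and $t_v$ for
$v\ne v_0$, uniformly and independently in $[-R,R]$. Put
$\mf a=\prod\mf p^{e_{\mf p}}$ and define the real number $t_{v_0}$ by
$\sum_vd_vt_v=\log\Nm\mf a+m$. Rescale $F\otimes\R$ by $e^{-t_v}$ at each $v$.
Then $\mf a$ becomes a lattice of covolume at least $2^{-O(m)}\sqrt{D_F}$. Its
dual is the rescaled ideal $(\mf a\mf d_F)^{-1}$, where $\mf d_F$ is the
different. By the inequality of the means, the dual has first minimum at least
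$D_F^{-1/m}$. So by~\eqref{eq:transfer} the LLL algorithm finds a basis of
$\mf a$ whose lengths sum to at most $2^{O(m)}D_F^{1/m}\le Z^{1/m}$.

Let $\mathcal B$ be the box $|\alpha|_v\le Z^{1/m}e^{t_v}$, where $v$ runs over
all archimedean places. Choose a random point of $3\mathcal B$ and round its
coordinates in this basis, obtaining $\alpha\in\mf a$. The cell of each point of
$\mf a\cap\mathcal B$ lies in $3\mathcal B$. So each such point is obtained with
probability at least
\[
 p_0=2^{-O(m)}\sqrt{D_F}/Z .
\]
A polynomial number of digits of the random point suffices for this bound. The
trial succeeds if $\alpha\ne0$ and the norm of the integral ideal
$\alpha\mf a^{-1}$, which is at most $2^{O(m)}Z$, is a product of primes in
$\Sigma$. In that case $\alpha\in U_S$.

\emph{Its cost.} The ideal $\mf a$ is too large to write down, so we use the
usual reduction of Arakelov divisors~\cite{Sch}. Consider a pair $(\mf a,t)$ with
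$\sum d_vt_v=\log\Nm\mf a$. As above, LLL finds $0\ne g\in\mf a$ with
$|g|_v\le2^{O(m)}D_F^{1/m}e^{t_v}$. The ideal $g^{-1}\mf a$ contains $\OO_F$ with
index $e^{O(L)}$, and all numbers $t_v-\log|g|_v$ are $O(L)$.

We build up our pair by doubling and adding along the binary digits of the chosen
integers, reduce in this way after every step, and add the shift by $m$ at the
end. Numerical errors only double in each step. This produces a product
$g=\prod g_j^{2^j}$ of $O(\log R)$ small factors such that the rounding and the
test can be done in the small ideal $g^{-1}\mf a$. Reducing the exponents modulo
$n$ gives an explicit element of $\alpha F^{*n}$, which we output. So a trial
takes time polynomial in $n$, $L$ and the size of the input.

\emph{Its probability.} Let $G\subset U_S$ be a proper subgroup. There is
$\varepsilon\in U_S\setminus G$ with $\|\Log\varepsilon\|\le R_0$: take a root of
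unity or a lift of a basis vector of $\Gamma$. Put $R'=R-2\log Z-1$. The cube
$[-R'+R_0,R'-R_0]^\nu$ contains at least
\[
 \frac{(2R'-2(\nu+1)R_0)^\nu}{\covol\Gamma}\ge\frac{(2R+1)^\nu}{2\covol\Gamma}
\]
points of $\Gamma$. For any $\alpha\in U_S$, one of $\alpha$ and
$\alpha\varepsilon$ lies outside $G$. Hence at least
$(2R+1)^\nu/(4\covol\Gamma)$ elements $\alpha\in U_S\setminus G$ satisfy
$\Log\alpha\in[-R',R']^\nu$.

Take such an $\alpha$ and an integral ideal $\mf b$ supported on $S$ with
$\Nm\mf b\le Z$. Put $\theta=m^{-1}\log\Nm\mf b$. Then
\[
 \mf a=\alpha\mf b^{-1},\qquad t_v=\lceil\log|\alpha|_v-\theta\rceil\quad(v\ne v_0)
\]
is one of the $(2R+1)^\nu$ possible choices in a trial. For $v\ne v_0$ the number
$\log|\alpha|_v-t_v$ lies in $(\theta-1,\theta]$. The sum of these numbers over
all $v$, weighted by $d_v$, is $m(\theta-1)$. So the one at $v_0$ is also at most
$\theta$, and therefore $\alpha\in\mf a\cap\mathcal B$. Different $\mf b$ give
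different $\mf a$. If $\Psi$ is the number of ideals $\mf b$, a trial thus
produces an element of $U_S\setminus G$ with probability at least
\[
 \frac{\Psi\,p_0}{4\covol\Gamma}\ge L^{-O(m)}\,\frac\Psi Z .
\]

Put $r=\lfloor\log Z/\log y\rfloor$ and count products of $r$ primes of norm at
most $y$. By Corollary~\ref{cor:primes}(i),
\[
 \Psi\ge\frac{\pi_F(y)^r}{r!}\ge\frac Zy\,(2\log Z)^{-r}
 \ge Z\exp\bigl(-O(\sqrt{L\log L})\bigr).
\]
So each trial leaves any given proper subgroup with probability at least
$p_1=\exp(-O(\sqrt{L\log L}+m\log L))$. A chain of subgroups of $U_S/U_S^n$ has
length at most $(\nu+1)\log_2n$. By Markov's inequality,
$2n(\nu+1)(\log_2n)/p_1$ trials suffice.
\end{proof}

\section{From $S$-units to an element of rank one}

We return to the \'etale algebra $F=k[x]$, where $x\in\Lambda$ has characteristic
polynomial $f$. Take $u\in\Lambda$ with $FuF=A$ and let $c$ be the factor set.
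Define $w\in F_2^*$ by
\[
 w_{ij}=\prod_{l\in I}c_{ijl}.
\]
Then $w=\det\Theta(c)$, so that $\delta w=c^n$.

The idea of looking for a solution of $\delta b=c$ among $S$-units is taken
from~\cite{KM}, and goes back to the treatment of norm equations in~\cite{Sim}.
The next two results show that the $S$-units of $F_2$ need not be computed.

\begin{lem}\label{le:exist}
Let $\Sigma$ be a set of rational primes containing the divisors of
$\Nm_{k|\Q}\disc f$ and of the index $[\Lambda:\OO_k[x]\,u\,\OO_k[x]]$. Suppose
that the set $S$ of primes of $F$ above $\Sigma$ generates the class group
of $F$. Then there are $b\in F_2^*$ and an $S$-unit $z\in F^*$ with
\[
 \delta b=c,\qquad b^n=w\,\partial z .
\]
\end{lem}

\begin{proof}
Write $\Lambda=\End(\LL)$ and identify $V$ with $F$. By the assumption on the
class group, we can choose the generator of $V$ so that the fractional ideal
$\OO_F\LL$ is supported on $S$. Put $b=[u]$ and $z_i=\prod_lb_{il}$. Then
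$\delta b=c$ and
\[
 w_{ij}=\prod_l\frac{b_{ij}b_{jl}}{b_{il}}=b_{ij}^n\,\frac{z_j}{z_i}.
\]

It remains to see that $z$ is an $S$-unit. Localize at a prime of $k$ not above
$\Sigma$. There $\OO_k[x]$ equals $\OO_F$ and is unramified over $\OO_k$, so
$\LL=\OO_F$. The trace form of $\OO_F$ is unimodular, and the endomorphism
$v\mapsto a\Tr_{F|k}(a'v)$ has the matrix $a\otimes a'$. Hence $y\mapsto[y]$
identifies $\Lambda$ locally with $\OO_F\otimes\OO_F$. Since $u$ generates this
module, $b$ is locally a unit. So is its norm $z$.
\end{proof}

To extract the $n$-th root we use the familiar technique of saturation by power
residue symbols.

\begin{lem}\label{le:powers}
Let $E$ be an \'etale algebra over $\Q$, let $\beta_1,\dots,\beta_s\in E^*$ and
let $\ell$ be a prime. The subspace of all $e\in\FF_\ell^s$ for which
$\prod\beta_i^{e_i}$ is an $\ell$-th power can be computed in time polynomial in
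$\ell$ and in the size of the input.
\end{lem}

\begin{proof}
We maintain a subspace containing the answer, starting with $\FF_\ell^s$. For each
vector of a basis we form the product $\beta$, with exponents in $[0,\ell)$, and
factor $T^\ell-\beta$. If all these products are $\ell$-th powers, we are done.

Otherwise some $\beta$ is not an $\ell$-th power in a field factor $E'$ of $E$,
and hence not in $E'(\zeta_\ell)$ either. The logarithm of the discriminant of
$E'(\zeta_\ell,\beta^{1/\ell})$ is polynomially bounded. Exclude the primes above
$\ell$, above the discriminant of the defining polynomial of $E'$, and above the
denominators and norms of the $\beta_i$. Their number is polynomially bounded too.
By Corollary~\ref{cor:primes}(ii), some other prime of $E'(\zeta_\ell)$ of
polynomially bounded norm does not split in the Kummer extension. Modulo the prime
of $E'$ below it, $\beta$ is not an $\ell$-th power. We find such a prime by
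search. Its power residue symbol is a linear form on $\FF_\ell^s$ which vanishes
on the answer but not on the current subspace. So the dimension can be lowered.
\end{proof}

\begin{prop}\label{prop:root}
Let $S$ be as in Lemma~\ref{le:exist}, and let $z_1,\dots,z_t\in F^*$ generate
the image of the $S$-units in $F^*/F^{*n}$. Then a solution of $\delta b=c$ can be
found in time polynomial in the size of $F$, $c$ and the $z_i$.
\end{prop}

\begin{proof}
Put $w_0=w$ and $w_i=\partial z_i$ for $i\ge1$. For $m\mid n$ consider the group
\[
 \WW_m=\Bigl\{(b,e)\in F_2^*\times\Z^{t+1}\ \Big|\ b^m=\prod_{i=0}^tw_i^{e_i}\Bigr\}.
\]
It contains the elements $(w_i,m\mathbf 1_i)$, where $\mathbf 1_i$ is a unit
vector. For $m=1$ these elements generate it.

Suppose that we know generators of $\WW_m$, and let $\ell$ be a prime dividing
$n/m$. The homomorphism $\WW_{m\ell}\to\WW_m$, $(b,e)\mapsto(b^\ell,e)$, has kernel
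$\mu_\ell(F_2)$. Its image consists of the pairs whose first entry is an $\ell$-th
power. The image is therefore generated by the $\ell$-th powers of the known
generators and by the products supplied by Lemma~\ref{le:powers}. Extracting roots,
we obtain generators of $\WW_{m\ell}$.

We add the elements $(w_i,m\ell\,\mathbf 1_i)$ to the list and use them to bring
all exponents $e_i$ of the other generators into $[0,m\ell)$. Then every first
entry is a root of a product of the original $w_i$ with exponents at most $n$, so
the sizes do not accumulate. In each step the number of generators at most
doubles, apart from an additional $N+t+1$. There are at most $\log_2n$ steps. Thus
we reach generators of $\WW_n$ in polynomial time.

Since $\delta w_0=c^n$ and $\delta w_i=1$ for $i\ge1$, there is a homomorphism
\[
 \WW_n\to\Z/n\Z\times\mu_n(F_3),\qquad(b,e)\mapsto(e_0,\ c^{-e_0}\delta b).
\]
Its image contains $(1,1)$. Indeed, take $b$ and $z$ from Lemma~\ref{le:exist},
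write $z=a^n\prod z_i^{e_i}$, and replace $b$ by $b/\partial a$. The target is a
product of at most $n^3+1$ cyclic groups of order dividing $n$. So linear algebra
modulo $n$ gives a preimage $(b,e)$ of $(1,1)$, as a product of the generators with
exponents in $[0,n)$. If $e_0=1+nr$, then $\delta(b\,w^{-r})=c$.
\end{proof}

\section{The algorithm}

\noindent
\begin{tabular}{ll}
{\sc Algorithm:} & {\tt FindRankOneElement}\\
{\sc Input:} & $A$ -- an algebra isomorphic to $M_n(k)$.\\
{\sc Output:} & an element of $A$ of rank one.
\end{tabular}
\begin{enumerate}
\item Compute a maximal order $\Lambda$ and a Frobenius norm.
\item Find $x\in\Lambda$ as in Proposition~\ref{prop:small} and set $F:=k[x]$.
\item Choose $u\in\Lambda$ with $FuF=A$ and compute the factor set $c$.
\item Set $L:=C_3(N^{4/3}\log N+n^2\log D+n^2d^2)$, where $C_3$ is a large
absolute constant. Let $\Sigma$ consist of the primes up to $\exp\sqrt{L\log L}$
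and the prime divisors of the two integers in Lemma~\ref{le:exist}.
\item Apply Proposition~\ref{prop:units} to each field factor of $F$.
\item Try to solve $\delta b=c$ by Proposition~\ref{prop:root}. If this fails, go
back to (5).
\item {\tt return} $b^{-1}*u$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
The output is correct by Lemma~\ref{le:factor}. The oracle is used only to compute
$\Lambda$, $\OO_F$ and $\Sigma$. By Corollary~\ref{cor:primes}(iii), the primes
above $\Sigma$ generate the class group of $F$. The algebra $F$ has at most $n$
field factors, each of degree at most $nd$ over $\Q$. So step (6) succeeds with
probability at least $1/2$, and the expected time is
\[
 \exp\bigl(O(N^{2/3}+\sqrt{L\log L}+nd\log L)\bigr)\,\sigma^{O(1)}.
\]
The exponent here is
\[
 O\bigl(\log(N+\log D)\,(N^{2/3}+nd+n\sqrt{\log D})\bigr).
\]
Now apply this algorithm to the algebras $A_s$ of Theorem~\ref{thm:primary}. They
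have degree at most $q$ and size $(n^q\sigma)^{O(1)}$, which gives the stated bound.
\end{proof}

\section{A deterministic variant}

Over $\Q$ there is a simpler, though slower, way to use block reduction. We guess
a shortest vector of the unknown lattice $\LL$ modulo a prime. The guess involves
only $n$ coordinates, and it opens a gap in a lattice of rank $n^2$.

The real splitting of $A$ makes $\LL$ a Euclidean lattice, and
$\Lambda=\LL\otimes\LL^\vee$ isometrically. For a prime $\ell$ and a line
$U\subset\LL/\ell\LL$, let $\Lambda_U$ be the lattice of all $y\in\Lambda$ whose
image modulo $\ell$ lies in $U$. The following estimate refines a standard one for
tensor products of lattices, which is also used in~\cite{ILR}.

\begin{lem}\label{le:gap}
If $U$ is spanned by a shortest vector of $\LL$, then every element of $\Lambda_U$
of rank at least two has length at least $\sqrt{\ell/n}\;\lambda_1(\Lambda_U)$.
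\end{lem}

\begin{proof}
Put $\mu=\lambda_1(\LL)\lambda_1(\LL^\vee)$. The tensor product of the given vector
with a shortest vector of $\LL^\vee$ lies in $\Lambda_U$. Hence
$\lambda_1(\Lambda_U)\le\mu$.

An element $y\in\Lambda_U$ of rank $r$ lies in $\LL_1\otimes\LL_2$ for primitive
sublattices $\LL_1\subseteq\LL$ and $\LL_2\subseteq\LL^\vee$ of rank $r$. Its
$r\times r$ matrix of coefficients is nonsingular and has rank at most one modulo
$\ell$. So its determinant is a nonzero multiple of $\ell^{r-1}$. By Minkowski's
theorem, the product of the nonzero singular values of $y$ is at least
\[
 \ell^{r-1}\covol(\LL_1)\covol(\LL_2)\ge\ell^{r-1}(\mu/r)^r .
\]
The inequality of the means gives $\|y\|\ge\ell^{1-1/r}\mu/\sqrt r$. For $r\ge2$
this is at least $\sqrt{\ell/n}\;\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Take $\beta=\lceil n^{3/2}\sqrt{\log n}\rceil$ in Lemma~\ref{le:block}, so that
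$\log\gamma=O(\sqrt{n\log n})$. Let $\ell$ be the least prime greater than
$n\gamma^2$. Compute $\Lambda$, a Frobenius norm, and an isomorphism
$\Lambda/\ell\Lambda\cong M_n(\FF_\ell)$; the last takes time polynomial in $\ell$
and $\sigma$ by~\cite{Ron}. The lattices $\Lambda_U$ are the preimages of the
minimal right ideals of $\Lambda/\ell\Lambda$, so we can list them. There are fewer
than $\ell^n$.

Apply Lemma~\ref{le:block}(i) to each of them. By Lemma~\ref{le:gap}, at least one
of the resulting vectors has rank one. The time is
\[
 \ell^{O(n)}\,2^{O(\beta)}\sigma^{O(1)}
 =\exp\bigl(O(n^{3/2}\sqrt{\log n})\bigr)\,\sigma^{O(1)}.
\]
We conclude again by Theorem~\ref{thm:primary}.
\end{proof}

\chapter{Severi--Brauer varieties}\label{ch:SB}

Finally we return to parametrization. Let $X$ be a Severi--Brauer variety of
dimension $n-1\ge2$ over $\Q$. As in~\cite{Pil}, we assume that it is
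anticanonically embedded in $\PP^{M-1}$, where $M=\binom{2n-1}{n}$, and given by a
basis of the quadrics containing it. In this chapter $\sigma$ is the size of this
description, so $\sigma\ge M\ge2^{n-1}$.

\section{The algebra of the variety}

The enveloping algebra of~\cite[\S2.2]{Pil} is computed over the splitting field
of a Cartan subalgebra, whose degree may be $n!$. We have to avoid this field.

\begin{lem}\label{le:algebra}
The algebra $A$ of $X$, or its opposite, can be computed in polynomial time,
together with an identification of its elements of trace zero with the Lie algebra
$\mf g\subset\mf{sl}_M(\Q)$ of $X$.
\end{lem}

\begin{proof}
The Lie algebra $\mf g$ is the solution space of a linear
system~\cite[\S3.2]{Pil}, and it is isomorphic to the trace zero part of
$A$~\cite[\S5.3]{Pil}. If $K$ is the Killing form, the product in
$A=\Q\oplus\mf g$ has the shape
\[
 xy=\frac{K(x,y)}{2n^2}+\frac12[x,y]+s(x,y),\qquad x,y\in\mf g,
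\]
where $s\colon\Sym^2\mf g\to\mf g$ is a nonzero homomorphism of $\mf g$-modules.
For $n\ge3$ these homomorphisms form a one-dimensional space. We compute a
generator $s_0$ and look for $t$ with $s=ts_0$.

Associativity amounts to equations of degree at most two in $t$. They have the two
distinct solutions $t$ and $-t$, which give $A$ and its opposite. They do not
vanish identically. Indeed, for $t=0$ they would force $K(x,y)z=K(y,z)x$ on a
Cartan subalgebra, which has dimension $n-1\ge2$. So there are no other solutions,
and we take either one.
\end{proof}

\section{Parametrizing}

\begin{thm}
Let $q$ be the largest prime power dividing $n$. A Las Vegas algorithm with an
oracle for factoring integers decides whether $X$ has a rational point and, if it
has, finds an isomorphism $\PP^{n-1}\to X$ over $\Q$. Its expected running time is
polynomial in $\sigma$ whenever $q\le(n/\log n)^{3/4}$. The set of such $n$ has
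density $1-\log(4/3)$. For all $n$ the expected time is
$\sigma^{O((\log\sigma)^{1/3}\log\log\sigma)}$.
\end{thm}

\begin{proof}
Compute $A$ by Lemma~\ref{le:algebra}, and a maximal order in it. The variety has a
rational point exactly when $A$ is split. By the Hasse principle and the
reciprocity law, this holds exactly when the order is unimodular for the reduced
trace form. In that case we trivialize $A$ by Theorem~\ref{thm:main}(i) and obtain
an isomorphism $\mf{sl}_n(\Q)\to\mf g$.

After composing with $x\mapsto-x^t$ if necessary, the module $\Q^M$ is isomorphic to
$\Sym^n\Q^n$. We find an isomorphism $\varphi\colon\Sym^n\Q^n\to\Q^M$ by solving a
linear system. The Veronese variety and $X$ are the unique closed orbits in the two
projective spaces. Therefore $v\mapsto\varphi(v^n)$ parametrizes $X$,
see~\cite[\S5.2]{Pil}.

The total time is $\exp(O(q^{4/3}\log q+q\log n))\,\sigma^{O(1)}$. If
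$q\le(n/\log n)^{3/4}$, the first factor is $2^{O(n)}=\sigma^{O(1)}$. In general we
use $q\le n=O(\log\sigma)$.

By Dickman's theorem, the integers $n$ with no prime factor above
$(n/\log n)^{3/4}$ have density $1-\log(4/3)$. Those divisible by a higher prime
power of this size have density zero, because the reciprocals of the higher prime
powers have a finite sum.
\end{proof}

With Theorem~\ref{thm:main}(ii) in place of (i), the same proof gives a
deterministic polynomial algorithm with factoring oracles whenever
$q\le n^{2/3}/\log n$. These $n$ have density $1-\log(3/2)>0.59$, and no result on
zeros of zeta functions is used.

\begin{thebibliography}{CFOSS}

\bibitem[Ban]{Ban} W.~Banaszczyk, \emph{New bounds in some transference theorems
in the geometry of numbers}, Math. Ann. 296 (1993).

\bibitem[BPW]{BPW} K.~de Boer, A.~Pellet-Mary and B.~Wesolowski, \emph{Rigorous
methods for computational number theory}, preprint, 2025.

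\bibitem[CFOSS]{CFOSS} J.~Cremona, T.~Fisher, C.~O'Neil, D.~Simon and M.~Stoll,
\emph{Explicit $n$-descent on elliptic curves III. Algorithms}, Math. Comp. 84
(2015).

\bibitem[CT]{CT} D.~Cureton and J.~Thorner, \emph{A quasi-Riemann hypothesis for
Dedekind zeta functions}, preprint hexagon:2610.00200v2, 2026.

\bibitem[dGI]{dGI} W.~de Graaf and G.~Ivanyos, \emph{Finding maximal tori and
splitting elements in matrix algebras}, in: Interactions between ring theory and
representations of algebras, Dekker, 2000.

\bibitem[Ebe]{Eb} W.~Eberly, \emph{Decompositions of algebras over $\R$ and
$\CC$}, Comput. Complexity 1 (1991).

\bibitem[FSW]{FSW} C.~Frei, E.~Sofos and M.~Widmer, \emph{Some applications of the
quasi-Riemann hypothesis to class groups and small generators of number fields},
arXiv:2610.18491.

\bibitem[GHPS]{GHPS} W.~de Graaf, M.~Harrison, J.~P\'\i lnikov\'a and J.~Schicho,
\emph{A Lie algebra method for rational parametrization of Severi--Brauer
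surfaces}, J. Algebra 303 (2006).

\bibitem[GN]{GN} N.~Gama and P.~Nguyen, \emph{Finding short lattice vectors within
Mordell's inequality}, STOC 2008.

\bibitem[ILR]{ILR} G.~Ivanyos, \'A.~Lelkes and L.~R\'onyai, \emph{Improved
algorithms for splitting full matrix algebras}, JP J. Algebra Number Theory Appl.
28 (2013).

\bibitem[IR]{IR} G.~Ivanyos and L.~R\'onyai, \emph{Finding maximal orders in
semisimple algebras over $\Q$}, Comput. Complexity 3 (1993).

\bibitem[IRS]{IRS} G.~Ivanyos, L.~R\'onyai and J.~Schicho, \emph{Splitting full
matrix algebras over algebraic number fields}, J. Algebra 354 (2012).

\bibitem[Jac]{Jac} N.~Jacobson, \emph{Finite-dimensional division algebras over
fields}, Springer, 1996.

\bibitem[KM]{KM} P.~Kutas and M.~Montessinos, \emph{Efficient computations in
central simple algebras using Amitsur cohomology}, arXiv:2307.00261.

\bibitem[Len]{Len} H.~W.~Lenstra, Jr., \emph{Algorithms in algebraic number
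theory}, Bull. Amer. Math. Soc. 26 (1992).

\bibitem[Liu]{Liu} B.~Liu, \emph{Zero-free half-planes for Hecke $L$-functions
over number fields and Quasi-Riemann Hypothesis}, arXiv:2610.26835.

\bibitem[MV]{MV} D.~Micciancio and P.~Voulgaris, \emph{A deterministic single
exponential time algorithm for most lattice problems based on Voronoi cell
computations}, SIAM J. Comput. 42 (2013).

\bibitem[Ope]{OAI} OpenAI, \emph{The Quasi-Riemann Hypothesis: a zero-free
half-plane $\Re s>7/8$}, preprint, 2026.

\bibitem[P\'\i l]{Pil} J.~P\'\i lnikov\'a, \emph{Parametrizing algebraic varieties
using Lie algebras}, dissertation, Linz, 2006, arXiv:math/0610727.

\bibitem[R\'on]{Ron} L.~R\'onyai, \emph{Computing the structure of finite
algebras}, J. Symbolic Comput. 9 (1990).

\bibitem[Sch]{Sch} R.~Schoof, \emph{Computing Arakelov class groups}, in:
Algorithmic number theory, MSRI Publ. 44, 2008.

\bibitem[Sim]{Sim} D.~Simon, \emph{Solving norm equations in relative number
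fields using $S$-units}, Math. Comp. 71 (2002).

\end{thebibliography}

\end{document}
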